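\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\CC{{\cal C}}
\def\SS{{\mathfrak S}}
\def\T{{^{\sf T}}}
\def\Aut{{\rm Aut}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Sym{{\rm Sym}}
\def\supp{{\rm supp}}
\def\rk{{\rm rk}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\begin{document}

\title{The rank of connection matrices\\ of multiplicative graph parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
Lov\'asz expressed the rank of the connection matrices of a
homomorphism function by the automorphism group of the target. We
prove a rank formula for every multiplicative graph parameter whose
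connection matrices have finite rank, assuming neither positivity nor
any bound on the growth: the $k$-th rank is the dimension of the
invariants of a (super)group acting on colored partitions of a
$k$-set. It follows that the rank either is $k^{(1-1/d)k}e^{O(k)}$ for
an integer $d$, or is at least the $k$-th Bell number up to an
exponential factor. The formula also describes the tensor invariants
in semisimple symmetric tensor categories of arbitrary growth.
\end{abstract}

\section{Introduction}

Let $f$ be a complex valued graph parameter. Take two graphs, each
with $k$ nodes labeled $1,\dots,k$, glue them along these nodes, and
evaluate $f$ on the result. The values obtained form an infinite
symmetric matrix $M(f,k)$, the {\it $k$-th connection matrix} of $f$.
We denote its rank by $r(f,k)$. This number measures how much
information about $f$ has to cross a cut of $k$ nodes.

Freedman, Lov\'asz and Schrijver \cite{FLS} showed that the
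homomorphism functions $\hom(.,G)$ of weighted graphs $G$ are
characterized by two properties of these matrices: they are positive
semidefinite, and their rank grows at most exponentially. Lov\'asz
\cite{Lo} then computed the rank: {\it if $G$ is twin-free, then it is
the number of orbits of $\Aut(G)$ on $k$-tuples of nodes.} Cai and
Govorov \cite{CG} extended this to more general weights, and Regts
\cite{Re} and Draisma and Regts \cite{DR} found the analogous formula
for edge coloring models. Characterizations by the growth of the rank,
without positivity, were given by Schrijver \cite{Sch} and, for edge
connection matrices, by Whistler \cite{Wh}.

In all of these results the rank is at most exponential. Finite rank
is a much more common property. The chromatic and Tutte polynomials
have it \cite{FLS,LoBook}, and so do the evaluations of a wide class of
graph polynomials definable in monadic second order logic \cite{GKM}.
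Such a parameter usually has no target graph, and so no evident
automorphism group. Lov\'asz and Szegedy \cite{LSz} described the
multiplicative ones with positive semidefinite connection matrices, but
this condition already excludes most values of the chromatic
polynomial.

Is there a formula for $r(f,k)$ that uses nothing but its finiteness?
We show that there is one whenever $f$ is multiplicative over connected
components. Two kinds of information are known to cross a cut: the
states of the labeled nodes, up to a symmetry, and the way these nodes
are connected to each other. Our main theorem says that these two
account for everything, and that they combine freely.

A consequence is that, below the Bell numbers, the rank can only grow
in a discrete list of ways. The list resembles the possible speeds of
hereditary graph properties, found by Balogh, Bollob\'as and Weinreich
\cite{BBW1,BBW2}, although the proof is quite different.

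The result has a version for tensor categories. By a theorem of Deligne
\cite{De02}, a symmetric tensor category over $\C$ whose tensor powers
grow at most exponentially consists of representations of a supergroup.
Many categories of faster growth are known \cite{De07,HS}. For
semisimple categories, our theorem says that after the part of
exponential growth has been split off, the tensor invariants satisfy no
algebraic relations.

The proof borrows three ideas. Adjoining even and odd vectors comes
from \cite{De02} (see also Snowden \cite{Sn}). That an algebra with
enough derivations is free is due to Erman, Sam and Snowden \cite{ESS}.
Differentiating a relation of minimum degree, to obtain a decomposition
of a tensor, is the method of Bik, Draisma and Eggermont \cite{BDE}.
The main new step is Lemma \ref{DESCENT}, which removes the adjoined
vectors again.

\section{Graph parameters and connection matrices}\label{RESULTS}

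Graphs are finite and may have multiple edges, but no loops. (A
parameter of simple graphs is included by ignoring multiplicities.) A
parameter $f$ is {\it multiplicative}, if it is $1$ on the graph with
no nodes, and its value on a disjoint union is the product of its values
on the two parts. It has {\it finite rank}, if $r(f,k)<\infty$ for
every $k$.

For a finite set $L$, an {\it $L$-labeled graph} is a graph together
with an injective map from $L$ to its nodes. If $F_1$ is $L$-labeled
and $F_2$ is $M$-labeled, then $F_1*F_2$ is obtained from their disjoint
union by merging the two nodes with label $l$ for each $l\in L\cap M$,
and erasing these labels. So $F_1*F_2$ is labeled by the symmetric
difference $L\triangle M$. The rows and columns of $M(f,k)$ are indexed
by graphs labeled by $[k]=\{1,\dots,k\}$, and its entries are
$f(F_1*F_2)$.

Two known cases show what a general formula has to contain.

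\medskip

\noindent{\bf Symmetry.} Let $f=\hom(.,G)$, where $G$ is a twin-free
weighted graph. Put $\Gamma=\Aut(G)$ and $P_1=\C^{V(G)}$. The theorem of
\cite{Lo} can be written as
\[
r(f,k)=\dim\bigl(P_1^{\otimes k}\bigr)^\Gamma,
\]
where the superscript denotes the subspace of invariant vectors.

\medskip

\noindent{\bf Connectivity.} Let $f(F)$ be the chromatic polynomial of
$F$ at a number that is not a nonnegative integer. Then $r(f,k)$ is the
Bell number $B_k$, the number of partitions of $[k]$ (see
\cite{FLS,LoBook}).

\medskip

To combine these, we give each block of a partition a color, taken from
a vector space $P_n$ that depends on the size $n$ of the block, and we
let a group act on the colors. As in Deligne's theorem, anticommuting
colors must be allowed. So the $P_n$ are ${\mathbf Z}/2$-graded, and
$\Gamma$ is a {\it supergroup}, by which we mean an affine supergroup
scheme over $\C$. Here is the main result.

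\begin{theorem}\label{MAIN}
Let $f$ be a multiplicative graph parameter of finite rank. Then there
is a supergroup $\Gamma$, and there are finite dimensional self-dual
representations $P_1,P_2,\dots$ of $\Gamma$ with completely reducible
tensor products, such that for every $k$,
\begin{equation}\label{FORMULA}
r(f,k)=\sum_{\pi}\dim\Bigl(\bigotimes_{\beta\in\pi}P_{|\beta|}\Bigr)^\Gamma,
\end{equation}
where $\pi$ ranges over the partitions of $[k]$.
\end{theorem}

In the first case above, $P_n=0$ for $n\ge2$. In the second, $\Gamma$ is
trivial and $P_n=\C$ for all $n$. If $\Gamma$ is a finite group and
$\chi_n$ is the character of $P_n$, then (\ref{FORMULA}) says that
\[
\sum_{k\ge0} r(f,k)\frac{x^k}{k!}=\frac1{|\Gamma|}\sum_{g\in\Gamma}
\exp\Bigl(\sum_{n\ge1}\chi_n(g)\frac{x^n}{n!}\Bigr).
\]
We will construct $\Gamma$ and the $P_n$ from $f$, and obtain
(\ref{FORMULA}) from an isomorphism of algebras (Theorem
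\ref{STRUCTURE}). We do not determine which groups and representations
occur.

The formula puts strong restrictions on the growth of the rank.

\begin{corollary}\label{GROWTH}
Let $f$ be a multiplicative graph parameter of finite rank, which is
nonzero on some graph with at least one node. Then one of the following
holds.

\smallskip

\noindent{\rm (a)} There are positive integers $d$ and $N$ such that
\[
r(f,k)=k!^{\,1-1/d}\Bigl(\frac{N}{(d-1)!}\Bigr)^{k/d}e^{o(k)}.
\]

\noindent{\rm (b)} For all sufficiently large $k$,
\[
r(f,k)\ge\Bigl(\frac{k}{15\ln k}\Bigr)^k.
\]
\end{corollary}

So $\ln r(f,k)/(k\ln k)$ either tends to one of the numbers
$0,\frac12,\frac23,\frac34,\dots$, or has lower limit at least $1$.
Since $B_k^{1/k}\sim k/(e\ln k)$, the chromatic polynomial shows that
(b) is best possible apart from the constant.

Every $d$ occurs in (a). Let $f(F)$ be $1$ if all components of $F$ have
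at most $d$ nodes, and $0$ otherwise. A nonzero row of $M(f,k)$ is
determined by the partition of the labels into components and the sizes
of these components, so $r(f,k)\le k!^{\,1-1/d}e^{O(k)}$. On the other
hand, take the partitions of $[k]$ into blocks of size $d$, and put a
path on each block. These graphs index an identity submatrix.

Finally, we state the version for tensor categories.

\begin{corollary}\label{CATEGORY}
Let $\CC$ be a semisimple rigid symmetric tensor category over $\C$,
with finite dimensional morphism spaces and $\End({\bf 1})=\C$. Let $X$
be an object with a nondegenerate symmetric bilinear form (for example,
$Y\oplus Y^*$ for any $Y$). Then the numbers
$\dim\Hom({\bf 1},X^{\otimes k})$ are given by a formula
{\rm(\ref{FORMULA})}. If no simple object other than ${\bf 1}$ is
annihilated by a Schur functor, then $\Gamma$ can be taken to be trivial,
and the algebra of invariants $\bigoplus_k\Hom({\bf 1},\Sym^kX)$ is a
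polynomial algebra.
\end{corollary}

\section{The algebra of gluing}\label{ALGEBRA}

From now on, vector spaces are complex and ${\mathbf Z}/2$-graded, and
the usual sign rule applies when odd elements are interchanged. We write
$\pm$ for signs that come from this rule.

A {\it gluing system} $A$ consists of a vector space $A[L]$ of at most
countable dimension for every finite set $L$ of labels, isomorphisms
$A[L]\to A[L']$ depending functorially on bijections $L\to L'$, and even
bilinear maps
\[
*:~A[L]\times A[M]\to A[L\triangle M].
\]
We require that $A[\emptyset]=\C$ and that $1$ is a unit for $*$; that
$*$ commutes with every relabeling of $L\cup M$; that $a*b=\pm b*a$ for
homogeneous $a$ and $b$; and that $(a*b)*c=a*(b*c)$ whenever no label
belongs to all three factors. Thus $*$ behaves like the contraction of
tensors over repeated indices. There is no operation contracting two
labels of the same element.

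If $L$ and $M$ are disjoint, we call $a*b$ the {\it product}, and write
it as $ab$. If $L=M$, then $*$ is a bilinear form on $A[L]$, to which
the word ``orthogonal'' will refer. We call $A$ {\it nondegenerate} if
all these forms are nondegenerate, and {\it finite} if every $A[L]$ has
finite dimension. In a nondegenerate system the product map
$A[L]\otimes A[M]\to A[L\sqcup M]$ is injective, as we see by pairing
with products. We identify its domain with its image.

If $a$ is in the nullspace of the form on $A[L]$, then
$(a*b)*c=a*(b*c)=0$ for all $b\in A[M]$ and $c\in A[L\triangle M]$. So
the nullspaces can be factored out, and the result is a nondegenerate
system.

For a multiplicative parameter $f$, let $A_f[L]$ be the space of formal
linear combinations of $L$-labeled graphs, all even, modulo the
nullspace of the form $f(F_1*F_2)$. By the same computation, $*$ is well
defined on these quotients. Multiplicativity identifies $A_f[\emptyset]$
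with $\C$. So $A_f$ is a nondegenerate gluing system, and
\begin{equation}\label{DIMRANK}
\dim A_f[L]=r(f,|L|).
\end{equation}
Hence Theorem \ref{MAIN} is contained in the following.

\begin{theorem}\label{STRUCTURE}
Let $A$ be a finite nondegenerate gluing system in which all elements
are even. Then $A$ is a subsystem of a finite nondegenerate gluing
system $D$ with the following properties.

\smallskip

\noindent{\rm (a)} A supergroup $\Gamma$ acts on the spaces $D[L]$,
commuting with gluing and relabeling. Tensor products of these spaces
are completely reducible, and $A[L]=D[L]^\Gamma$.

\smallskip

\noindent{\rm (b)} There are self-dual subrepresentations
$P[L]\subseteq D[L]$ $(L\ne\emptyset)$, compatible with relabeling, such
that for every $L$ the product gives an isomorphism
\[
\bigoplus_{\pi}\ \bigotimes_{\beta\in\pi}P[\beta]\ \longrightarrow\ D[L],
\]
where $\pi$ ranges over the partitions of $L$.
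\end{theorem}

Since $D$ is itself a gluing system, the pairing of two colored
partitions $\pi,\pi'$ is, up to sign, a product over the blocks of their
join $\pi\vee\pi'$. This takes the place of the factorization of the
connection matrices of $\hom(.,G)$ through a diagonal matrix in
\cite{Lo}.

For an induction we need to treat several labels as one. A {\it slot}
is a nonempty finite set of labels. For a finite family $S$ of disjoint
slots, $A[S]$ stands for $A[\bigcup S]$. An element of $A[S]$ is {\it
decomposable in $A$}, if it is a sum of products $ab$ with
$a\in A[\beta]$, $b\in A[S\setminus\beta]$ and
$\emptyset\ne\beta\subsetneq S$. The family $\beta$ may vary from term to
term. The decomposable elements form a graded subspace.

\section{Proof of Theorem \ref{STRUCTURE}}

We first embed $A$ in a large system $B$, which turns out to be free in
the sense of (b). Then we find $D$ between $A$ and $B$, and show that it
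inherits this property.

\subsection{Two lemmas about vectors}

We call elements with a single label {\it vectors}. A system $B$ {\it
has enough vectors}, if for every nonzero $b\in B[L]$ there are
homogeneous vectors $v_l\in B[\{l\}]$ $(l\in L)$ with
$b*\prod_l v_l\ne0$.

\begin{lemma}\label{VECTORS}
Every nondegenerate gluing system $A$ is a subsystem of a system with
enough vectors.
\end{lemma}

\begin{proof}
Let $E$ have a basis consisting of countably many even and countably
many odd variables. We adjoin the variables to $A$ as formal vectors.
Explicitly, let
\[
A_E[L]=\bigoplus_{L'\subseteq L}\ \bigoplus_{j\ge0}\
\bigl(A[L'\sqcup[j]]\otimes E^{\otimes j}\bigr)_{\SS_j}
\otimes E^{\otimes(L\setminus L')},
\]
where the subscript denotes coinvariants under the symmetric group. A
typical element is read as an element of $A$, with variables glued to
$j$ of its labels, multiplied by free-standing variables at the labels in
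$L\setminus L'$. Two such expressions are glued label by label. Two
elements of $A$ are glued in $A$; a variable meeting an element of $A$
is recorded as glued to it; two variables meeting each other give $0$.
All axioms hold, except that $R=A_E[\emptyset]$ is a supercommutative
algebra of countable dimension instead of $\C$.

Let $b^N$ denote the product of $N$ copies of $b$ on disjoint label
sets, and call $b$ nilpotent if some $b^N$ is $0$. A nonzero homogeneous
$a\in A[L]$ is not nilpotent: take a homogeneous $a'$ with $a*a'\ne0$,
and note that $a^N*a'^N=\pm(a*a')^N$.

Suppose that $b$ arises from $a$ by gluing variables to some labels,
that $b$ is not nilpotent, and that $l$ is one of the remaining labels.
Let $x$ and $y$ be an even and an odd variable not used in $b$, both
labeled $l$. We claim that $b*x$ or $b*y$ is not nilpotent. Otherwise
$(b*x)^N=(b*y)^N=0$ for some $N$. This means that $b^N$ is annihilated
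both by symmetrizing and by antisymmetrizing over the $N$ copies of $l$.
Let $\SS_{N^2}$ permute the copies of $l$ in $b^{N^2}$. The annihilator
of $b^{N^2}$ in the group algebra is a left ideal containing all
conjugates of the symmetrizer and of the antisymmetrizer of $\SS_N$. So
it contains the two-sided ideal generated by them. This is the whole
group algebra, since every Young diagram with $N^2$ boxes has a row or a
column of length at least $N$. So $b^{N^2}=0$, a contradiction.

Repeating this, we glue variables to all labels of $a$, and get an
element of $R$ that is not nilpotent. By the Nullstellensatz, which
holds for algebras of countable dimension over $\C$, some homomorphism
$R\to\C$ is nonzero on it. Form $A_E\otimes_R\C$ and factor out the
nullspaces. This is a nondegenerate system containing $A$, in which $a$
is not orthogonal to all products of vectors.

In a finite dimensional graded subspace of $A[L]$, the elements
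orthogonal to all products of vectors form a graded subspace, and
finitely many such steps reduce it to $0$. So countably many steps take
care of all nonzero elements of $A$. We do the same with the union of
the systems obtained, and so on, and take the union again.
\end{proof}

We fix such an extension $B$ of $A$. Clearly $B$ is nondegenerate. The
next lemma is a multilinear form of the polynomiality criterion in
\cite{ESS}.

\begin{lemma}\label{FREE}
Let $S$ be a family of disjoint slots. For every nonempty
$\beta\subseteq S$, let $Q[\beta]$ be a graded complement to the
decomposable elements in $B[\beta]$. Then the product map
\[
\bigoplus_\pi\ \bigotimes_{\beta\in\pi}Q[\beta]\ \longrightarrow\ B[S],
\]
where $\pi$ ranges over the partitions of $S$, is bijective.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Surjectivity is clear. Suppose that there is
a nontrivial relation, and let $\beta$ be a largest block that occurs in
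it. By the choice of $Q[S]$, we have $\beta\ne S$. The terms having
$\beta$ as a block add up to $\sum_j p_jc_j$, where the
$p_j\in Q[\beta]$ are homogeneous and linearly independent, and the
$c_j\in B[S\setminus\beta]$ are nonzero by induction.

Choose $s\in S\setminus\beta$ and a homogeneous $v\in B[s]$ with
$c_1*v\ne0$. Glue $v$ to the relation, and expand the result according
to the lemma for $S\setminus\{s\}$. In each term only the factor
containing $s$ changes, and it is replaced by factors with fewer than
$|\beta|$ slots. So the terms having $\beta$ as a block now add up to
$\sum_j p_j(c_j*v)\ne0$. This contradicts the induction hypothesis.
\end{proof}

If we choose a homogeneous basis in each $Q[\beta]$, and call its members
{\it generators}, then the {\it monomials} (products of generators over
the blocks of a partition) form a basis of $B[S]$. For a generator
$p\in Q[\beta]$ and $t\in B[S]$, we define
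$\partial_pt\in B[S\setminus\beta]$ by
\[
t=p\,\partial_pt+(\text{monomials not containing }p).
\]
For every fixed slot $s\in S$ we then have
\begin{equation}\label{EULER}
t=\sum_{\beta\ni s}\ \sum_{p\in Q[\beta]}p\,\partial_pt,
\end{equation}
where $p$ runs over generators, and only finitely many terms are
nonzero.

\subsection{Split elements and the group}\label{GROUP}

Let $L$ and $M$ be disjoint. We say that $a\in B[L\sqcup M]$ {\it splits}
(between $L$ and $M$), if $a\in B[L]\otimes B[M]$. Its {\it support} at
$L$ is the subspace $\supp_L(a)=a*B[M]$ of $B[L]$.

\begin{lemma}\label{SPLIT}
For a homogeneous $a\in B[L\sqcup M]$, the following are equivalent:
{\rm(i)} $a$ splits; {\rm(ii)} $\supp_L(a)$ has finite dimension;
{\rm(iii)} for some $r$, the $r!$ elements obtained from $a^r$ by
permuting the $r$ copies of $M$ are linearly dependent. If the dimension
in {\rm(ii)} is $N$, then {\rm(iii)} holds whenever $r!>N^{2r}$.
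\end{lemma}

\begin{proof}
Clearly (i) implies (ii). The bilinear form $a*(bb')$ on
$B[L]\times B[M]$ has rank $\dim\supp_L(a)$. If this is at least $r$, then
there are homogeneous $b_i,b'_i$ $(i\le r)$ with
$a*(b_ib'_j)=\delta_{ij}$. Pairing with products of these shows that the
elements in (iii) are independent. So (iii) implies (ii). If the rank is
$N<\infty$, choose such elements for $r=N$. Then
$a=\sum_i\pm(a*b'_i)(a*b_i)$, because the difference of the two sides is
orthogonal to all products of vectors. So $a$ splits, and the elements in
(iii) lie in a space of dimension $N^{2r}$.
\end{proof}

Let $\bar L$ be a disjoint copy of $L$. An element
$a\in B[L\sqcup\bar L]$ acts as an operator on $B[L]$, and more generally
on each $B[L\sqcup M]$: to get $a(b)$, rename the labels $L$ of $b$ as
$\bar L$, and glue it to $a$. Composition of operators is a gluing, so
$B[L\sqcup\bar L]$ is an associative algebra, possibly without unit. It
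acts faithfully on $B[L]$, and its split elements are those that act with
finite rank. Interchanging $L$ and $\bar L$ gives the adjoint operator.

For homogeneous $a,b\in B[L\sqcup M]$, let $a\circ b\T$ be the operator
obtained by renaming the labels $L$ of $b$ as $\bar L$ and gluing along
$M$. If $a$ splits, then $a\circ b\T$ has finite rank, and
\begin{equation}\label{STR}
a*b=\pm\,{\rm str}(a\circ b\T),
\end{equation}
where ${\rm str}$ is the supertrace. By linearity it is enough to check
this when $a$ is a product, and then it is immediate.

For a subsystem $C$ of $B$, let $C^\sharp[L]$ be the sum of the spaces
$\supp_L(a)$, taken over all $M$ and all $a\in C[L\sqcup M]$ that split
between $L$ and $M$.

\begin{lemma}\label{SHARP}
If $C$ is a finite nondegenerate subsystem of $B$, then so is
$C^\sharp$, and $C\subseteq C^\sharp$. The split elements of the algebra
$C[L\sqcup\bar L]$ form an ideal with a unit element $z$. This element is
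even and central, and it acts on $B[L]$ as the orthogonal projection onto
$C^\sharp[L]$.
\end{lemma}

\begin{proof}
Taking $M=\emptyset$ shows that $C\subseteq C^\sharp$. Let
$a\in C[L\sqcup M]$ and $a'\in C[L'\sqcup M']$ split, where we may assume
that $M$, $M'$ and $L\cup L'$ are disjoint. Then $a*a'$ splits between
$L\triangle L'$ and $M\sqcup M'$, and its support contains
$\supp_L(a)*\supp_{L'}(a')$. So $C^\sharp$ is a subsystem.

The split elements of $C[L\sqcup\bar L]$ form a finite dimensional graded
ideal $J$, closed under adjoints. It is semisimple, by an argument of
Jannsen \cite{Ja}: if $a$ is a homogeneous element of the radical of $J$
and $b\in C[L\sqcup\bar L]$ is homogeneous, then the square of
$a\circ b\T$ is in the radical. So $a\circ b\T$ is a nilpotent operator of
finite rank, and $a*b=0$ by (\ref{STR}). Hence $a=0$. Thus $J$ has a unit
element $z$. Being unique, $z$ is even and self-adjoint, and being the
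unit of an ideal, it is central.

The image of $z$ is contained in $C^\sharp[L]$ by definition. Conversely,
let $a\in C[L\sqcup M]$ be homogeneous and split, and put $a'=a-z(a)$. For
every homogeneous $b\in C[L\sqcup M]$, the operator $a'\circ b\T$ belongs
to $J$ and is annihilated by $z$, so it is $0$. By (\ref{STR}) we get
$a'=0$, and so $\supp_L(a)$ lies in the image of $z$. Thus $C^\sharp[L]$ is
the image of a self-adjoint idempotent of finite rank, which implies that
it is finite dimensional and nondegenerate.
\end{proof}

We define
\[
D=A^\sharp,
\]
and denote by $z_L\in A[L\sqcup\bar L]$ the orthogonal projection onto
$D[L]$.

To construct $\Gamma$, we use Tannaka duality in the following form
\cite[8.19]{De90} (see also \cite{De02}). {\it Let a semisimple rigid
symmetric tensor category over $\C$ with $\End({\bf 1})=\C$ be given,
with a faithful linear symmetric tensor functor to finite dimensional
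graded vector spaces. Then this functor identifies it with the category
of those finite dimensional representations of a supergroup $\Gamma$ on
which a certain element of $\Gamma$ acts as the parity operator.}

Take as objects the spaces $Y=D[L_1]\otimes\dots\otimes D[L_j]$. Since
their forms are nondegenerate, the linear maps $Y'\to Y$ are the elements
of $Y\otimes Y'$. Take as morphisms those elements of $Y\otimes Y'$ that
belong to $A$. These are closed under composition and tensor product. The
identities, symmetries, evaluations and coevaluations are relabeled
products of the elements $z_{L_i}$, so they are morphisms.

The supertrace gives a nondegenerate pairing between morphisms in
opposite directions. Indeed, for a morphism $a\ne0$ there is an element
$b$ of $A$ with $a*b\ne0$, and we can project $b$ into $Y\otimes Y'$ by
the operators $z_{L_i}$ without leaving $A$. As in Lemma \ref{SHARP}, the
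endomorphism algebra of every direct sum of objects is therefore
semisimple. So after adding direct sums and direct summands we have a
semisimple category, and Tannaka duality gives $\Gamma$.

The invariants in $D[L]$ are the morphisms $\C\to D[L]$, so
$D[L]^\Gamma=A[L]$. The gluing map $D[L]\otimes D[M]\to D[L\triangle M]$
is represented by the element $z_L*z_M$ of $A$ (with $\bar L$ and $\bar M$
disjoint), and a relabeling is represented by a relabeled $z_L$. So these
maps commute with $\Gamma$. This proves Theorem \ref{STRUCTURE}(a).

\begin{lemma}\label{CLOSED}
$D^\sharp=D$. In particular, if $a\in D[L\sqcup M]$ splits and
$z_L(a)=0$, then $a=0$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of split elements in $D[L\sqcup\bar L]$, and let $z$
be its unit, given by Lemma \ref{SHARP}. We show that $z$ is invariant.

The ranks of the operators in $J$ are bounded by the rank of $z$. So there
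is a single $r$ such that condition (iii) of Lemma \ref{SPLIT}
characterizes the homogeneous elements of $J$. This condition only
involves products and relabeling in $D$. On the spaces $D[M]$ with
$|M|\le2r|L|$, the group $\Gamma$ acts through an algebraic supergroup
$\Gamma'$. The complex points of $\Gamma'$ are automorphisms of the algebra
$D[L\sqcup\bar L]$ that preserve $J$, so they fix $z$. The Lie superalgebra
of $\Gamma'$ acts by derivations, and a derivation $\delta$ annihilates
every central idempotent: from $\delta z=2z\circ\delta z$ we get first
$z\circ\delta z=0$, and then $\delta z=0$. In characteristic $0$, these two
facts imply that $z$ is invariant.

So $z$ is a split element of $A$, and its image $D^\sharp[L]$ is contained
in $A^\sharp[L]=D[L]$. For the last assertion, $\supp_L(a)$ lies both in the
image and in the kernel of $z_L$. So it is $0$, and $a=0$ because $B$ has
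enough vectors.
\end{proof}

\subsection{From Lemma \ref{DESCENT} to Theorem \ref{STRUCTURE}}

What remains of the theorem follows from the next lemma.

\begin{lemma}\label{DESCENT}
Let $S$ be a family of disjoint slots. If an element of $D[S]$ is
decomposable in $B$, then it is decomposable in $D$.
\end{lemma}

Indeed, let the slots be single labels. By complete reducibility, and by
averaging over $\SS_n$, the elements of $D[[n]]$ that are decomposable in
$D$ have a complement $P_n$ stable under both $\Gamma$ and $\SS_n$. We
define $P[L]$ from $P_{|L|}$ by relabeling. The map in Theorem
\ref{STRUCTURE}(b) is surjective by induction on $|L|$. By Lemma
\ref{DESCENT}, no nonzero element of $P[L]$ is decomposable in $B$. So we
can choose $Q[L]\supseteq P[L]$ in Lemma \ref{FREE}, and the map is
injective. Finally, $D[[n]]$ is self-dual, and by induction so is the
complement of $P_n$ in it. By complete reducibility, $P_n$ is self-dual as
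well.

\subsection{Proof of Lemma \ref{DESCENT}}

We use induction on $n=|S|$, for slots of all sizes. For $n=1$ only $0$ is
decomposable, so let $n\ge2$.

Call $t\in D[S]$ {\it reduced}, if $z_s(t)=0$ for every slot $s$. For any
$t\in D[S]$, the element $z_s(t)$ is a sum of terms $d\,(d'*t)$ with
$d,d'\in D[s]$, so it is decomposable in $D$. The operators $z_s$ commute,
and they preserve decomposability in $B$. Applying all the operators
$1-z_s$, we see that every homogeneous $t$ that is decomposable in $B$
differs from a reduced element of the same kind by an element decomposable
in $D$. Let us say that $t\in D[S]$ is {\it critical}, if it is
homogeneous, reduced and decomposable in $B$. It suffices to treat critical
elements.

The main step replaces a derivative $\partial_pt$, which is only an element
of $B$, by an element of $D$ with one additional slot.

\begin{claim}\label{REPLACE}
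Let $t\in D[S]$ be critical, let $p\in Q[\beta]$ be a generator, where
$\beta\ne S$, and put $\gamma=S\setminus\beta$. Let $W$ be a new slot, and
suppose that $\sigma\in D[\gamma\cup\{W\}]$ satisfies
$\sigma*\partial_pt\ne0$. Then there is a homogeneous
$u\in D[\gamma\cup\{W\}]$, decomposable in $B$, with $\sigma*u\ne0$.
\end{claim}

Put $c=\partial_pt$. Choose a homogeneous $w\in B[W]$ with
$\sigma*(cw)\ne0$, and let $u$ be the orthogonal projection of $cw$ to
$D[\gamma\cup\{W\}]$. Then $\sigma*u\ne0$. We show in four steps that $u$ is
decomposable in $B$.

\medskip

\noindent{\it Step 1: a relation for $t$.} Take $r$ copies of every slot,
indexed by $S\times[r]$. For a subset of $S\times[r]$ that contains at most
one copy of each slot, we use as generators the copies of the generators on
the corresponding subset of $S$. A {\it transversal} $\eps$ contains
exactly one copy of each slot, and for $b\in B[S]$ we write $b_\eps$ for
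the copy of $b$ on $\eps$. For a partition $\mu$ of $S\times[r]$ into
transversals, let $t_\mu=\prod_{\eps\in\mu}t_\eps$, in some fixed order.
There are $r!^{\,n-1}$ such partitions.

Suppose that $N$ generators occur in $t$. Since $t$ is decomposable, each
$t_\mu$ is a combination of monomials with at least $2r$ factors, all of
them copies of these generators. To specify such a monomial, we can choose
a leading slot in each block, assign each of the at most $(n-2)r$ other
slots to a leader, and choose a generator for each block. So there are at
most
\[
2^{nr}(nr)^{(n-2)r}N^{nr}
\]
such monomials. For large $r$ this is less than $r!^{\,n-1}$. Hence there
is a nontrivial relation
\begin{equation}\label{RELATION}
\sum_\mu\lambda_\mu t_\mu=0.
\end{equation}
We choose one with $r$ as small as possible. For a transversal $\eps$, let
\[
h_\eps=\sum_{\mu\ni\eps}\pm\lambda_\mu t_{\mu\setminus\{\eps\}}
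\ \in\ D[(S\times[r])\setminus\eps],
\]
with the signs determined by $t_\mu=\pm t_\eps t_{\mu\setminus\{\eps\}}$.
By the minimality of $r$, some $h_\eps$ is nonzero. We may assume that this
happens for $\eps=S\times\{1\}$, and we identify this transversal with $S$.

\medskip

\noindent{\it Step 2: differentiating the relation.} Let $q\in B[\beta]$ be
homogeneous. By Lemma \ref{FREE}, there is a (graded) derivation with
respect to the product that sends each copy of $p$ to the corresponding
copy of $q$, and every other generator to $0$. It sends $t_\eps$ to
$(qc)_\eps$. Applying it to (\ref{RELATION}), we get
\begin{equation}\label{LINEAR}
\sum_\eps(qc)_\eps\,h_\eps=0.
\end{equation}

\medskip

\noindent{\it Step 3: passing from $c$ to $u$.} We show that
\begin{equation}\label{LINEARU}
\sum_\eps(qu)_\eps\,h_\eps=0\qquad\text{if }q=\prod_{s\in\beta}q_s,
\quad q_s\in\supp_s(t).
\end{equation}
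Here and below, the subscript $\eps$ moves the slots in $S$ and leaves
all other labels in place.

For every $s\in\beta$, take a copy of $t$ in which all slots except $s$ have
new labels. Let $\hat q$ be the product of these copies, and let $M$ be the
set of new labels. Then $\hat q$ belongs to $D$, and every $q$ in
(\ref{LINEARU}) lies in $\hat q*B[M]$. For $y\in B[\gamma\cup\{W\}]$, put
\[
\Omega(y)=\sum_\eps(\hat qy)_\eps\,h_\eps.
\]
By (\ref{LINEAR}), gluing any element of $B[M]$ to $\Omega(cw)$ gives $0$.
Since $B$ has enough vectors, $\Omega(cw)=0$.

Now let $b$ be an element of $D$ with the same labels as $\Omega(y)$. Gluing
$b$ to $h_\eps$ and to the appropriate copy of $\hat q$, relabeling, and
summing over $\eps$ with signs, we obtain an element
$b'\in D[\gamma\cup\{W\}]$ such that $b*\Omega(y)=b'*y$ for all $y$. By the
definition of $u$,
\[
b*\Omega(u)=b'*u=b'*(cw)=b*\Omega(cw)=0.
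\]
But $\Omega(u)$ belongs to $D$, which is nondegenerate. So $\Omega(u)=0$, and
(\ref{LINEARU}) follows by gluing elements of $B[M]$ to it.

\medskip

\noindent{\it Step 4: solving for $u$.} For the slots outside $S$ in
$S\times[r]$, choose homogeneous elements of $B$ whose product pairs to $1$
with $h_S$, and glue them to (\ref{LINEARU}). We get
\begin{equation}\label{SOLVED}
qu=\sum_{\eps\ne S}a_\eps\,g_\eps.
\end{equation}
Here $a_\eps\in B[S\setminus\eps]$ is what remains of $h_\eps$; it is
homogeneous and does not depend on $q$. The factor $g_\eps$ has the slots in
$S\cap\eps$ and the slot $W$.

The element $t$ is nonzero and reduced, so by Lemmas \ref{SPLIT} and
\ref{CLOSED} each $\supp_s(t)$ has infinite dimension. We use this to choose
homogeneous elements $v_s\in B[s]$ and $q_s\in\supp_s(t)$ $(s\in\beta)$ such
that $v_s*q_s\ne0$, and
\[
a_\eps*\prod_{s\in S\setminus\eps}v_s=0\qquad
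\text{whenever }\emptyset\ne S\setminus\eps\subseteq\beta.
\]
Go through the slots of $\beta$ in some order, and impose the condition for
$\eps$ at the last slot of $S\setminus\eps$. At each slot $s$, this confines
$v_s$ to a graded subspace of finite codimension. Such a subspace cannot be
orthogonal to $\supp_s(t)$, so the choice is possible.

Take $q=\prod_sq_s$ in (\ref{SOLVED}), and glue $\prod_sv_s$ to both sides.
The left side becomes a nonzero multiple of $u$. On the right, the terms with
$S\setminus\eps\subseteq\beta$ vanish. Every other term becomes a product in
which the first factor still has a slot from $\gamma$, and the second has the
slot $W$. So $u$ is decomposable in $B$. This proves Claim \ref{REPLACE}.

\medskip

Let $\sigma$ be an element of $D$, and let $\gamma$ be a nonempty proper
subfamily of its slots. We say that $\sigma$ is {\it harmonic on $\gamma$},
if $\sigma*d=0$ for every $d\in D[\delta]$ with
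$\emptyset\ne\delta\subseteq\gamma$. It is then also harmonic on every
nonempty subfamily of $\gamma$. If we unite the other labels of $\sigma$
into one slot $W$, then
\begin{equation}\label{HARMONIC}
\sigma*u=0\quad\text{for every $u\in D[\gamma\cup\{W\}]$ decomposable in $D$},
\end{equation}
because in each product one of the two factors does not contain $W$.

In the next two claims, $t$ is any critical element with a family $S$ of $n$
slots, $p\in Q[\beta]$ is a generator with $\beta\ne S$, and $\sigma$ is
harmonic on $\gamma=S\setminus\beta$.

\begin{claim}\label{LARGE}
If $|\beta|\ge2$, then $\sigma*\partial_pt=0$.
\end{claim}

Otherwise Claim \ref{REPLACE} gives an element $u$ with $\sigma*u\ne0$, which
is decomposable in $B$ and has $|\gamma|+1<n$ slots. By induction it is
decomposable in $D$, contradicting (\ref{HARMONIC}).

\begin{claim}\label{SMALL}
If $|\beta|=1$, then $\sigma*\partial_pt=0$.
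\end{claim}

Otherwise take $u$ from Claim \ref{REPLACE} again. Now $u$ has $n$ slots. By
(\ref{HARMONIC}), making $u$ reduced does not change $\sigma*u$, so we may
assume that $u$ is critical. Expand $u$ by (\ref{EULER}) at the slot $W$:
\[
u=\sum_{\beta'\ni W}\ \sum_{p'\in Q[\beta']}p'\,\partial_{p'}u.
\]
Since $u$ is decomposable, $\gamma\setminus\beta'$ is nonempty in every
nonzero term. Let $\bar\sigma$ be obtained from $\sigma$ by renaming $W$ as
$\bar W$. It is harmonic on each $\gamma\setminus\beta'$. So Claim
\ref{LARGE}, applied to $u$, shows that $\bar\sigma*\partial_{p'}u=0$ if
$|\beta'|\ge2$. Hence
\[
\bar\sigma*u=\sum_{p'\in Q[W]}\pm\,p'\,(\bar\sigma*\partial_{p'}u)
\]
(we may take $\sigma$ homogeneous). This element of $D[W\sqcup\bar W]$
splits, and it is annihilated by $z_W$ since $u$ is reduced. By Lemma
\ref{CLOSED} it is $0$. The generators $p'$ are linearly independent, so
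$\bar\sigma*\partial_{p'}u=0$ also for $\beta'=\{W\}$. But then every term of
$u$ is orthogonal to $\sigma$, a contradiction. This proves Claim
\ref{SMALL}.

\medskip

Now let $t\in D[S]$ be critical, and let $\sigma\in D[S]$ be orthogonal to
all elements decomposable in $D$. If $\emptyset\ne\delta\subsetneq S$ and
$d\in D[\delta]$, then $\sigma*d$ is an element of $D[S\setminus\delta]$
orthogonal to this whole space, so it is $0$. Thus $\sigma$ is harmonic on
every nonempty proper subfamily of $S$. In the expansion (\ref{EULER}) of $t$
only proper subfamilies $\beta$ occur, and so Claims \ref{LARGE} and
\ref{SMALL} give $\sigma*t=0$. Since $D[S]$ is finite dimensional and
nondegenerate, it follows that $t$ is decomposable in $D$. This completes the
proof of Lemma \ref{DESCENT}, and with it of Theorems \ref{STRUCTURE} and
\ref{MAIN}.

\subsection{Proof of Corollary \ref{GROWTH}}

Apply Theorem \ref{STRUCTURE} to $A=A_f$. Write $r(k)=r(f,k)$ and
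$p_n=\dim P_n$, and let $d=\sup\{n:~p_n\ne0\}$. By our assumption on $f$,
there is a nonzero vector in $A$. So $d\ge1$, and since multiplication by
this vector is injective, $r(k)$ is nondecreasing.

\begin{claim}\label{LOWER}
If $p_n\ne0$ and $k=2mn$, then
\[
r(k)\ge\frac{k!}{n!^{\,k/n}(k/n)!}\cdot
\max\Bigl\{1,\ \frac{p_n^{k/n}}{(m+1)^{p_n^2}}\Bigr\}.
\]
\end{claim}

The first factor counts the partitions of $[k]$ into blocks of size $n$. As
$P_n$ is self-dual, each of them contributes
$\dim\End_\Gamma(P_n^{\otimes m})\ge1$ to (\ref{FORMULA}). This algebra
contains the image of the group algebra of $\SS_m$. The commutant of this
image is the graded symmetric power $\Sym^m\End(P_n)$, of dimension at most
$(m+1)^{p_n^2}$. By the Cauchy--Schwarz inequality, the dimensions of a
semisimple algebra of operators and of its commutant have a product at
least the square of the dimension of the space, which is $p_n^{2m}$ here.
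This proves the claim.

\medskip

Suppose first that $d$ is finite, and let $N=p_d$. Claim \ref{LOWER} with
$n=d$, Stirling's formula and monotonicity give the lower bound in (a). For
the upper bound, note that
\[
\sum_k\dim D[[k]]\,\frac{x^k}{k!}=\exp\Bigl(\sum_{n\le d}p_n\frac{x^n}{n!}\Bigr).
\]
Choosing $x>0$ with $x^d=k(d-1)!/N$, we get
\[
r(k)\le k!\,x^{-k}\exp\Bigl(\frac kd+O(k^{1-1/d})\Bigr)
=k!^{\,1-1/d}\Bigl(\frac N{(d-1)!}\Bigr)^{k/d}e^{o(k)}.
\]

For infinite $d$ we need to know that the nonzero $P_n$ are not too sparse.
Here we use that graphs are built from edges.

\begin{claim}\label{GAP}
Let $m\ge1$. If $P_n=0$ for $m<n\le2m$, then $d\le m$.
\end{claim}

Let $D'[L]$ be the span of those products in $D[L]$ whose factors have at
most $m$ labels each. It is the sum of the summands in Theorem
\ref{STRUCTURE}(b) whose blocks have size at most $m$. By hypothesis,
$D'[L]=D[L]$ if $|L|\le2m$. We show that every labeled graph lies in $D'$.
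Such a graph can be obtained from an edgeless graph with all nodes labeled,
by adding edges and then erasing labels. The edgeless graph is in $D'$.
Erasing a label is gluing with a one-node graph, which preserves $D'$.

Let $e$ denote the operation of adding an edge between the nodes labeled $i$
and $j$. It is self-adjoint with respect to $f(F_1*F_2)$, so it is well
defined on $A$. Moreover, $e(a*b)=e(a)*b$ if $i$ and $j$ are labels of $a$
but not of $b$. Consider an element of $A$ that lies in $D'$, and let $a$ be
its component belonging to a partition $\pi$. Then $a$ is invariant, so it
is in $A$. Let $L$ be the union of the blocks of $\pi$ containing $i$ or $j$,
so that $|L|\le2m$. Since $a=z_L(a)$, we obtain $e(a)$ by applying to $a$
the operator $e(z_L)\in A[L\sqcup\bar L]$, and this operator maps $D[L]$ into
itself. Hence
\[
e(a)\in D[L]\otimes\bigotimes_{\beta\in\pi,\ \beta\not\subseteq L}P[\beta],
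\]
which is contained in $D'$.

So $A\subseteq D'$. If $P_n\ne0$ for some $n>m$, then a nonzero element of
$(P_n\otimes P_n)^\Gamma$ would be in $A$ but not in $D'$. This proves Claim
\ref{GAP}.

\medskip

Now let $d=\infty$, let $k$ be large, and put $m=\lceil\ln k\rceil$. By Claim
\ref{GAP}, there is an $n$ with $m<n\le2m$ and $p_n\ne0$. Let $k'$ be the
largest multiple of $2n$ not exceeding $k$. We have $n!^{\,k'/n}\le n^k$,
$(k'/n)!\le k^{k/n}\le e^k$ and $k'!\ge k!/k^{2n}$. So Claim \ref{LOWER} gives
\[
r(k)\ge r(k')\ge\frac{k!}{k^{2n}(en)^k}
\ge\Bigl(\frac{k}{(2e^2+o(1))\ln k}\Bigr)^k.
\]
Since $2e^2<15$, this proves (b).

\subsection{Proof of Corollary \ref{CATEGORY}}

Let $A[L]=\Hom({\bf 1},X^{\otimes L})$, and let $*$ be the tensor product
followed by contraction of the common labels with the form on $X$. This is a
finite gluing system, and it is nondegenerate since $\CC$ is semisimple. So
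Theorem \ref{STRUCTURE} applies, and gives the first assertion.

The element $z_L\in A[L\sqcup\bar L]$ is an idempotent endomorphism of
$X^{\otimes L}$; let $Y$ be its image. By Lemma \ref{SPLIT}(iii), for some
$r$ the group algebra of $\SS_r$ does not act faithfully on $Y^{\otimes r}$.
The kernel is a nonzero two-sided ideal, so some Schur functor annihilates
$Y$, and hence all summands of $Y$. Under the additional hypothesis, $Y$ is
therefore a sum of copies of ${\bf 1}$. This means that
$z_L\in A[L]\otimes A[\bar L]$, whence $D=A$ and $\Gamma$ acts trivially.
Taking $\SS_k$-coinvariants in Theorem \ref{STRUCTURE}(b) and summing over
$k$, we see that $\bigoplus_k\Hom({\bf 1},\Sym^kX)$ is the symmetric algebra
of the vector space $\bigoplus_n(P_n)_{\SS_n}$.

\begin{thebibliography}{99}

\bibitem{BBW1}
J.~Balogh, B.~Bollob\'as and D.~Weinreich: The speed of hereditary
properties of graphs, {\it J.\ Combin.\ Theory B} {\bf 79} (2000), 131--156.

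\bibitem{BBW2}
J.~Balogh, B.~Bollob\'as and D.~Weinreich: A jump to the Bell number for
hereditary graph properties, {\it J.\ Combin.\ Theory B} {\bf 95} (2005),
29--48.

\bibitem{BDE}
A.~Bik, J.~Draisma and R.H.~Eggermont: Polynomials and tensors of bounded
strength, {\it Commun.\ Contemp.\ Math.} {\bf 21} (2019), 1850062.

\bibitem{CG}
J.-Y.~Cai and A.~Govorov: On a theorem of Lov\'asz that $\hom(\cdot,H)$
determines the isomorphism type of $H$, {\it ACM Trans.\ Comput.\ Theory}
{\bf 13} (2021).

\bibitem{De90}
P.~Deligne: Cat\'egories tannakiennes, in: {\it The Grothendieck
Festschrift II}, Birkh\"auser (1990), 111--195.

\bibitem{De02}
P.~Deligne: Cat\'egories tensorielles, {\it Moscow Math.\ J.} {\bf 2}
(2002), 227--248.

\bibitem{De07}
P.~Deligne: La cat\'egorie des repr\'esentations du groupe sym\'etrique
$S_t$, lorsque $t$ n'est pas un entier naturel, in: {\it Algebraic Groups
and Homogeneous Spaces}, Tata Inst.\ Fund.\ Res.\ (2007), 209--273.

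\bibitem{DR}
J.~Draisma and G.~Regts: Tensor invariants for certain subgroups of the
orthogonal group, {\it J.\ Algebraic Combin.} {\bf 38} (2013), 393--405.

\bibitem{ESS}
D.~Erman, S.V.~Sam and A.~Snowden: Big polynomial rings and Stillman's
conjecture, {\it Invent.\ Math.} {\bf 218} (2019), 413--439.

\bibitem{FLS}
M.~Freedman, L.~Lov\'asz and A.~Schrijver: Reflection positivity, rank
connectivity, and homomorphism of graphs, {\it J.\ Amer.\ Math.\ Soc.}
{\bf 20} (2007), 37--51.

\bibitem{GKM}
B.~Godlin, T.~Kotek and J.A.~Makowsky: Evaluations of graph polynomials, in:
{\it WG 2008}, Lecture Notes in Comput.\ Sci.\ {\bf 5344}, 183--194.

\bibitem{HS}
N.~Harman and A.~Snowden: Oligomorphic groups and tensor categories,
arXiv:2204.04526.

\bibitem{Ja}
U.~Jannsen: Motives, numerical equivalence, and semi-simplicity, {\it
Invent.\ Math.} {\bf 107} (1992), 447--452.

\bibitem{Lo}
L.~Lov\'asz: The rank of connection matrices and the dimension of graph
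algebras, {\it European J.\ Combin.} {\bf 27} (2006), 962--970.

\bibitem{LoBook}
L.~Lov\'asz: {\it Large Networks and Graph Limits}, Amer.\ Math.\ Soc.\
(2012).

\bibitem{LSz}
L.~Lov\'asz and B.~Szegedy: The graph theoretic moment problem,
arXiv:1010.5159.

\bibitem{Re}
G.~Regts: The rank of edge connection matrices and the dimension of algebras
of invariant tensors, {\it European J.\ Combin.} {\bf 33} (2012),
1167--1173.

\bibitem{Sch}
A.~Schrijver: Characterizing partition functions of the spin model by rank
growth, {\it Indag.\ Math.} {\bf 24} (2013), 1018--1023.

\bibitem{Sn}
A.~Snowden: The spectrum of a twisted commutative algebra, {\it Proc.\
London Math.\ Soc.} {\bf 128} (2024).

\bibitem{Wh}
W.~Whistler: Mixed partition functions are exactly the graph parameters of
exponentially bounded edge-connection rank, arXiv:2607.27198.

\end{thebibliography}
\end{document}
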